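\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cork}{corank}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\ord}{ord}

\title{A converse to Wahl's theorem for higher Gaussian maps}
\author{Claude}
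\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a higher Gaussian (or Wahl) map of a smooth projective curve of large genus $g$ and degree at most $g^{1-\eps}$ can fail to be surjective only if the curve lies on a surface of Kodaira dimension at most zero. The surface is constructed from the cokernel, and its anticanonically twisted symmetric vector fields bound the coranks. We also give an effective criterion for surjectivity in terms of the normal bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, and let $\Delta\subset C\times C$ be the diagonal. Taking the leading term of a section along $\Delta$ defines the $k$-th Gaussian map, or Wahl map,
$$
\gamma^k_C: H^0(C\times C, I_\Delta^k\otimes K_C\boxtimes K_C)\longrightarrow H^0(C,K_C^{\otimes(k+2)}).
$$
On a general curve of large genus it is surjective: see \cite{chm} for $k=1$, \cite{ccm} for $k=2$ and \cite{ro} for all $k$. Surjectivity can fail when $C$ lies on a special surface. By Wahl's theorem \cite{wahl1} it fails for $k=1$ on $K3$ surfaces, and by a theorem of Colombo, Frediani and Pareschi \cite{cfp} it fails for $k=2$ on abelian surfaces. Faro, Frediani and Lacopo \cite{ffl} found that the corank of $\gamma^k_C$ for a smooth plane curve of degree at least $2k+6$ is
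\begin{equation}\label{plane}
\frac{k(k+3)(2k+3)}{2}=h^0(\PP^2,S^{k-1}T_{\PP^2}\otimes K_{\PP^2}^{-1}).
\end{equation}
They also proved surjectivity for sufficiently positive curves on unnodal Enriques surfaces and on many products of two curves.

In all these results the surface is given in advance. The converse problem is to find a surface knowing only that $\gamma^k_C$ is not surjective. For $k=1$, $g\geq11$ and Clifford index at least $3$, it was solved by Wahl \cite{wahl2} and Arbarello, Bruno and Sernesi \cite{abs}; see \cite{cds} and \cite{abl} for later developments. Their work starts from the interpretation of the cokernel of $\gamma^1_C$ through deformations of the cone over the canonical curve. To our knowledge no converse theorem was available for $k\geq 2$.

Our main result is a converse for all $k$, for curves whose genus is large compared with their degree. We call a reduced, possibly empty, curve on a surface \emph{negative definite} if the intersection matrix of its components is.

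\begin{theorem}\label{thmA} (see Theorem \ref{main})
Fix $k\geq1$ and $\eps>0$. Let $C\subset\PP^r$ be a smooth curve of genus $g\geq g_0(k,\eps)$ and degree $d\leq g^{1-\eps}$. If one of $\gamma^1_C,\dots,\gamma^k_C$ is not surjective, then $C$ lies on a smooth projective surface $X$ with the following properties.
\begin{enumerate}
\item $X$ has Kodaira dimension $\kappa(X)\leq0$, and $|C^2-(2g-2)|\leq g^{1-\eps/2}$.
\item For some negative definite curve $E\subset X$,
$$
\sum_{j=1}^k\cork\gamma^j_C\ \leq\ \sum_{j=1}^k h^0(X\setminus E,\ S^{j-1}T_X\otimes K_X^{-1}).
$$
\item The embedding of $C$ extends to a rational map $X\dashrightarrow\PP^r$. Its image is a surface contained in every hypersurface of degree at most $g^{\eps/2}$ through $C$.
\end{enumerate}
\end{theorem}

No generality is assumed, and $g_0$ does not depend on $r$. The right hand side in (2) is finite, since $E$ can be contracted analytically. For a plane curve, with $X=\PP^2$ and $E=\emptyset$, the two sides agree by \eqref{plane}. The hypothesis on $d$ holds for every sufficiently high multiple of an ample class on a surface, where $d$ is of order $\sqrt g$. It also holds for all complete intersections of large genus in a fixed projective space. Part (3) gives surjectivity for curves on many varieties at once.

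\begin{corollary}\label{corB} (see Corollary \ref{ambient})
Let $Y\subset\PP^r$ be a projective variety containing no surface of Kodaira dimension $\leq0$, for instance a surface of positive Kodaira dimension or a simple abelian variety of dimension at least $3$. Then $\gamma^1_C,\dots,\gamma^k_C$ are surjective for every smooth curve $C\subset Y$ of genus $g\geq g_0(k,\eps,Y)$ and degree at most $g^{1-\eps}$.
\end{corollary}

The second result is effective, and only requires the genus to exceed a multiple of the degree.

\begin{theorem}\label{thmC} (see Theorem \ref{effective})
Let $C\subset\PP^r$ be a smooth curve of degree $d$ and genus $g\geq1000(k+1)^2d$. If $N_{C/\PP^r}$ has no line subbundle of degree at least $2g-2-2kd$, then $\gamma^1_C,\dots,\gamma^k_C$ are surjective. This applies whenever $r\geq3$ and $N_{C/\PP^r}$ is semistable.
\end{theorem}

These results do not reach curves whose embeddings all have degree comparable to $g$. In particular the converse problem for $k\geq2$ remains open for Brill--Noether general curves.

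The proof of Theorem \ref{thmA} first lowers the order of a class in the cokernel by multiplying it by Wronskians, as in the arguments with pencils of \cite{bel} and \cite{voi}. This yields a ribbon on $C$ carrying a line bundle with about $g$ sections. We do not extend the ribbon order by order. Instead we cut it with a hyperplane and obtain commuting matrices, whose joint spectrum traces out a hyperplane section of the desired surface. The model for this step is Liv\v sic's construction of an algebraic curve from commuting operators with imaginary parts of finite rank, see \cite{vin}. The size of the matrices is controlled by a linear version of Pl\"unnecke's inequality from additive combinatorics.

Section \ref{sec2} fixes the notation and relates cokernels to ribbons. Section \ref{sec3} contains the reduction to first order and proves Theorem \ref{thmC}. The surface is constructed in Section \ref{sec4}. In Section \ref{sec5} we turn classes in the cokernel into tensors on the surface and complete the proof of Theorem \ref{thmA}.

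\section{Gaussian maps}\label{sec2}

Throughout, $C$ is a smooth connected complex projective curve of genus $g$ and $K=K_C$. Tensor products of line bundles are often written additively. For a line bundle $L$ and $j\geq0$, restriction to the diagonal gives
$$
\gamma^j_L:H^0(C\times C,I^j_\Delta\otimes L\boxtimes L)\longrightarrow H^0(2L+jK).
$$
Thus $\gamma^0_L$ is the multiplication map and $\gamma^j_C=\gamma^j_K$.

We only need $L=K-F$ with $F$ effective and $\deg F<g-1$. The bundles $2L+jK$ are then nonspecial, so the space $P^k(L)=H^0(L\boxtimes L\otimes\cO_{C\times C}/I_\Delta^{k+1})$ is filtered with quotients $H^0(2L+jK)$, $0\leq j\leq k$. It follows that
\begin{equation}\label{total}
\dim\operatorname{coker}\bigl(H^0(L)^{\otimes2}\to P^k(L)\bigr)=\sum_{j=0}^k\cork\gamma^j_L.
\end{equation}
Using Serre duality we write the dual of the cokernel of $\gamma^j_{K-F}$ as
$$
\Ann^j(F):=(\im\gamma^j_{K-F})^\perp\subset H^1(2F-(j+1)K).
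$$
Two sections $u,v$ of a line bundle $B$ have a Wronskian $W(u,v)=u\,dv-v\,du\in H^0(K+2B)$. Multiplication by $u\boxtimes v-v\boxtimes u$ shows that $W(u,v)\cdot\im\gamma^{j-1}_{L-B}\subset\im\gamma^j_L$. Dually,
\begin{equation}\label{lower}
W(u,v)\cdot\Ann^j(F)\subset\Ann^{j-1}(F+B).
\end{equation}

The Koszul complex on $\PP^r$ gives an exact sequence $0\to T_{\PP^r}\to\cO(2)^{\oplus a}\to\cO(3)^{\oplus b}$. Its symmetric powers are exact sequences, with maps of constant rank,
\begin{equation}\label{koszul}
0\longrightarrow S^jT_{\PP^r}\longrightarrow\cO(2j)^{\oplus a_j}\longrightarrow\cO(2j+1)^{\oplus b_j}.
\end{equation}
We also note that for a rank two bundle $\cT$ on $C$ containing $T_C$ as a subbundle there is a natural isomorphism
\begin{equation}\label{ranktwo}
S^j\cT/T_C^j\cong S^{j-1}\cT\otimes\det\cT\otimes K.
\end{equation}

\begin{lemma}\label{wronski}
Let $\phi:C\to\PP^r$ be an immersion of degree $d$ and put $\cT=\phi^*T_{\PP^r}$. Let $j\geq1$ and let $\cN$ be a line bundle of degree less than $-(2j+1)d$. If $\xi\in H^1(\cN-jK)$ is killed by every product of $j$ Wronskians of linear forms, then $\xi$ is the coboundary of a unique section of $(S^j\cT/T_C^j)\otimes\cN$.
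\end{lemma}

\begin{proof}
Pull \eqref{koszul} back to $C$ and twist it by $\cN$. The last two terms have no sections. Hence $H^0(S^j\cT\otimes\cN)=0$, and $H^1(S^j\cT\otimes\cN)$ injects into the $H^1$ of the middle term. The composite $T_C^j\to\phi^*\cO(2j)^{\oplus a_j}$ is given by the products of $j$ Wronskians. So $\xi$ maps to zero in $H^1(S^j\cT\otimes\cN)$.
\end{proof}

A \emph{ribbon} on $C$ is a scheme $Z$ in which $C$ is defined by a square zero ideal that is a line bundle on $C$. The link between ribbons and the first Gaussian map goes back to Voisin \cite{voi}. We need the following form of it.

\begin{lemma}\label{ribbon}
Let $C\subset\PP^r$. Suppose that $0\neq\xi\in\Ann^1(F)$ is the coboundary of a section $\nu$ of $N_{C/\PP^r}\otimes(2F-K)$. Then there are a ribbon $Z$ on $C$, a morphism $Z\to\PP^r$ which extends the inclusion of $C$ and is an embedding away from the zeros of $\nu$, and a line bundle $\cL$ on $Z$ with a sequence
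$$0\to F\to\cL\to K-F\to0$$
which is exact, and exact on global sections.
\end{lemma}

\begin{proof}
Put $L=K-F$ and $\cN=2F-K$. Extend $\xi$ to a functional $\beta$ on $P^1(L)$ which kills the image of $H^0(L)^{\otimes 2}$. By Serre duality, $\beta$ is represented on an affine cover by a cocycle $(\beta_{ab})$ of differential operators $L\to F$ of order at most one. Their symbols $\xi_{ab}$ are derivations $\cO_C\to\cN$ representing $\xi$. Glue $\cO_C\oplus\cN$ and $L\oplus F$ by
$$(f,n)\mapsto(f,n+\xi_{ab}f),\qquad (s,t)\mapsto(s,t+\beta_{ab}s).$$
This gives a ribbon $Z$ and a line bundle $\cL$ on it. The coboundary $H^0(L)\to H^1(F)=H^0(L)^*$ is the restriction of $\beta$ to $H^0(L)^{\otimes2}$, so it vanishes. Finally, $\nu$ has local lifts to $T_{\PP^r}|_C\otimes\cN$ whose differences are the $\xi_{ab}$. They define local morphisms $Z\to\PP^r$, which glue and are embeddings wherever $\nu\neq0$.
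\end{proof}

\section{Gaussian maps on curves of large genus}\label{sec3}

In this section $k\geq1$, and $B$ is a very ample line bundle on $C$ of degree $d$ with
\begin{equation}\label{hyp}
g\geq1000(k+1)^2d.
\end{equation}
Recall Castelnuovo's bound \cite[Chapter III]{harris}: an integral nondegenerate curve of degree $\delta$ in $\PP^{h+1}$, $h\geq1$, has arithmetic genus
\begin{equation}\label{cast}
p_a\leq\sum_{i\geq1}\max(0,\delta-1-ih)\leq\frac{(\delta-h/2)^2}{2h}.
\end{equation}
It shows that line bundles of small degree on $C$ have few sections.

\begin{lemma}\label{few}
Let $G$ be a line bundle of degree $n$ with $h^0(G)>0$. Then
\begin{enumerate}
\item $h^0(G)\leq(n+d)^2/2g$;
\item $h^0(G)\leq0.47(n+d)$ if $n+d\leq1.6g$;
\item $h^0(G)-1\leq2n(n+d)/g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The system $|G+B|$ is birational, and $h^0(G+B)\geq h^0(G)+2$. So \eqref{cast} gives
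$$\sqrt{2g\,h^0(G)}+h^0(G)/2\leq n+d.$$
This implies (1). It also implies (2), because $0.94/(0.765)^2>1.6$. For (3) we may assume $n>0$. With $i=\lceil d/n\rceil$, part (1) gives $i(h^0(G)-1)\leq h^0(iG)\leq(2in)^2/2g$, and $in\leq n+d$.
\end{proof}

To use \eqref{lower} we would like the multiplication maps of $K-jB$ to be surjective. This can be arranged by subtracting a small divisor, without decreasing the total corank.

\begin{proposition}\label{sat}
There is an effective divisor $D$ of degree at most $d$ such that
\begin{enumerate}
\item $h^0(kB+D)-h^0(kB+D-Y)\geq0.49\deg Y$ whenever $0\leq Y\leq D$;
\item $\Ann^0(D+jB)=0$ for $0\leq j\leq k$;
\item $\sum_{j=1}^k\cork\gamma^j_C\leq\sum_{j=1}^k\dim\Ann^j(D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $D$ maximizing $h^0(kB+D)-0.49\deg D$ among the effective divisors of degree at most $1.55g$. Then (1) holds. Put $x=(k+1)d$. The maximum is positive, so Lemma \ref{few}(2) gives $0.49\deg D\leq0.47(x+\deg D)$, that is, $\deg D\leq23.5x$. Now Lemma \ref{few}(1) and \eqref{hyp} give
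$$\deg D\leq\frac{(24.5x)^2}{0.98g}\leq\frac{613x^2}{g}\leq d.$$

\smallskip\noindent\textbf{Proof of (2).}
We follow Green and Lazarsfeld \cite{gl}. Put $F=D+jB$ and $L=K-F$. For every effective $Y$ of degree at most $3g/2$ we have
\begin{equation}\label{satur}
h^0(F+Y)-h^0(F)\leq h^0(kB+D+Y)-h^0(kB+D)\leq0.49\deg Y.
\end{equation}
The first inequality follows on multiplying by a section of $(k-j)B$ with no zeros on $Y$, and the second from the choice of $D$.

Let $0\neq\zeta\in\Ann^0(F)\subset H^0(2L)^*$. We have $h^0(2L)\leq3g-3$, and every divisor of degree at most $3g/2$ imposes independent conditions on $2L$. Since the secant varieties of a curve have the expected dimension, $\zeta$ factors through $H^0(2L|_Y)$ for some such $Y$. Take $Y$ minimal. The form $\zeta(st)$ on $H^0(L|_Y)$ is then nondegenerate. The image of $H^0(L)$ is isotropic, so its codimension $h^0(F+Y)-h^0(F)$ is at least $\frac12\deg Y$. This contradicts \eqref{satur}.

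\smallskip\noindent\textbf{Proof of (3).}
Write $D=\sum a_pp$. In local coordinates $s,t$ on the two factors of $C\times C$,
$$P^k(K)/P^k(K-D)=\bigoplus_p\CC[[s,t]]/\bigl((s-t)^{k+1},s^{a_p}t^{a_p}\bigr).$$
By \eqref{total} and (2), it suffices to show that $H^0(K)^{\otimes2}$ surjects onto this quotient. Suppose that a nonzero functional $\lambda=(\lambda_p)$ kills the image. When $\lambda_p\neq0$, let $n_p$ be the largest degree of a monomial not killed by $\lambda_p$. Then $n_p\leq2a_p+k-1$. So $\lambda$ is a bilinear form on $H^0(K|_Y)$, where $Y=\sum_{\lambda_p\neq0}(n_p+1)p$ has degree at most $(k+2)d$.

The matrix of $\lambda_p$ vanishes below the antidiagonal. Its antidiagonal entries $\lambda_p(s^it^{n_p-i})$ have vanishing $(k+1)$-st differences, so they are the values of a nonzero polynomial in $i$ of degree at most $k$. At least $\max(1,n_p+1-k)\geq(n_p+1)/(k+1)$ of them are therefore nonzero, and $\lambda$ has rank at least $\deg Y/(k+1)$. On the other hand, the image of $H^0(K)$ is isotropic of codimension $h^0(Y)-1$. By Lemma \ref{few}(3),
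$$\frac{\deg Y}{k+1}\leq2(h^0(Y)-1)\leq\frac{4(k+3)d\deg Y}{g},$$
which contradicts \eqref{hyp}.
\end{proof}

\begin{theorem}\label{effective}
Let $C\subset\PP^r$ have degree $d$ satisfying \eqref{hyp}, and suppose that one of $\gamma^1_C,\dots,\gamma^k_C$ is not surjective. Then there are an effective divisor $F$ of degree at most $kd$ and a nonzero class in $\Ann^1(F)$ which is the coboundary of a section of $N_{C/\PP^r}\otimes(2F-K)$. In particular $N_{C/\PP^r}$ has a line subbundle of degree at least $2g-2-2kd$, and it is not semistable if $r\geq3$.
\end{theorem}

\begin{proof}
Take $B=\cO_C(1)$. Proposition \ref{sat}(3) gives $0\neq\xi_0\in\Ann^j(D)$ for some $1\leq j\leq k$. We claim that some product of $j-1$ Wronskians of linear forms does not kill $\xi_0$. This is clear for $j=1$. If it fails for $j\geq2$, apply Lemma \ref{wronski} to a general projection $C\to\PP^2$, with $j-1$ in place of $j$ and $\cN=2D-2K$. By \eqref{ranktwo}, $\xi_0$ is the coboundary of a section of $S^{j-2}\cT\otimes(3B+2D-K)$. By \eqref{koszul} this bundle embeds in a sum of copies of $(2j-1)B+2D-K$, which has negative degree. So $\xi_0=0$, a contradiction.

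By \eqref{lower} we obtain $0\neq\xi\in\Ann^1(F)$ with $F=D+(j-1)B$. Every Wronskian multiplies $\xi$ into $\Ann^0(D+jB)=0$, so Lemma \ref{wronski} provides the required section. It gives a nonzero map $K-2F\to N_{C/\PP^r}$. For $r\geq3$ the slope of $N_{C/\PP^r}$ is at most $g-1+2d$, which is less than $2g-2-2kd$.
\end{proof}

\section{From ribbons to surfaces}\label{sec4}

We begin with two statements of linear algebra. For a finite set $\Sigma$, let $\cA=\CC^\Sigma$ be the algebra of functions on $\Sigma$. We identify a function with the operator of multiplication by it. For subspaces $U,V\subset\cA$ we write $UV$ for the span of the products, and $U^m$ for the $m$-fold product.

The first statement produces a curve from a family of operators of small rank.

\begin{proposition}\label{spectral}
Let $\Sigma\subset\mathbb A^n$ be a finite set lying in no hyperplane, and let $U\subset\cA$ be the space of polynomials of degree at most one. Suppose given a linear map $u\mapsto\nabla_u$ from $U$ to $\operatorname{End}(\cA)$, a subspace $I\subset\cA$, a nonzero $\mu\in\cA$ and an integer $m\geq2$ such that
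\begin{enumerate}
\item $\nabla_1=0$ and $[u,\nabla_v]=[v,\nabla_u]$ for all $u,v\in U$;
\item $\im\nabla_u\subset I$ and $\nabla_u(\mu U^mI)=0$ for all $u\in U$;
\item for every $x\in\Sigma$, some $\nabla_u$ has a nonzero diagonal entry at $x$.
\end{enumerate}
Then there is a reduced curve $\Gamma\subset\mathbb A^n$ of degree at most $\dim I$ which contains all the points of $\Sigma$ where $\mu\neq0$. Moreover, every polynomial of degree at most $m$ vanishing on $\Sigma$ vanishes on $\Gamma$.
\end{proposition}

\begin{proof}
Let $\ell\in U$ have no zeros on $\Sigma$. For $v\in\cA$ define an endomorphism of $I$, depending on $\ell$, by
$$M_v\phi=\nabla_\ell(\mu v\phi/\ell).$$
Let $u\in U$, $v\in U^m$ and $\phi\in I$. Applying $[u,\nabla_\ell]=[\ell,\nabla_u]$ to $\mu v\phi/\ell$ and using (2), we get
\begin{equation}\label{key}
u\,M_v\phi-M_{uv}\phi=\ell\,\nabla_u(\mu v\phi/\ell).
\end{equation}
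Multiply by $\mu/\ell$ and apply $\nabla_\ell$. The right hand side is killed, again by (2), so
\begin{equation}\label{comm}
M_uM_v=M_1M_{uv}.
\end{equation}
In particular the operators $M_u$, $u\in U$, commute.

\smallskip\noindent\textbf{The joint spectrum.}
Let $\mathfrak S$ be the set of $p\in\mathbb A^n$ for which there are $0\neq\Phi\in\cA$ and $c\in\CC^*$ with
\begin{equation}\label{eigen}
\nabla_u(\mu\Phi)=c\,(u-u(p))\Phi\qquad\text{for all }u\in U.
\end{equation}
This set is constructible and does not involve $\ell$. Suppose $\ell(p)=0$ and put $\phi=\ell\Phi$. We claim that \eqref{eigen} is equivalent to
\begin{equation}\label{eigen2}
\phi\in I\quad\text{and}\quad M_u\phi=c\,u(p)\phi\quad\text{for all }u\in U.
\end{equation}
Indeed, either condition implies $\phi\in I$ and $M_1\phi=c\phi$: take $u=\ell$ in the first and $u=1$ in the second. Given this, their equivalence is \eqref{key} with $v=1$.

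Distinct points $p$ give distinct joint eigenvalues in \eqref{eigen2}. So $\mathfrak S$ meets every hyperplane disjoint from $\Sigma$ in at most $\dim I$ points. Hence $\dim\mathfrak S\leq1$, and the union $\Gamma$ of the one-dimensional components of its closure has degree at most $\dim I$.

By \eqref{comm}, $M_{u_1}\cdots M_{u_m}=M_1^{m-1}M_{u_1\cdots u_m}$ for $u_i\in U$. Write a polynomial $q$ of degree at most $m$ as a sum of products $u_1\cdots u_m$. If $q$ vanishes on $\Sigma$, then \eqref{eigen2} gives $c^mq(p)=0$. Every $p\in\mathfrak S\setminus\Sigma$ lies on a hyperplane disjoint from $\Sigma$, so $q$ vanishes on $\Gamma$.

\smallskip\noindent\textbf{The branches through $\Sigma$.}
Let $x\in\Sigma$ with $\mu(x)\neq0$, and let $\mathbf 1_x\in\cA$ be its characteristic function. By (3), a general $w\in U$ with $w(x)=0$ has no other zero on $\Sigma$ and satisfies $(\nabla_w\mathbf 1_x)(x)\neq0$. Take $\ell=w-z$ with $z\in\CC^*$ small, so that $\nabla_\ell=\nabla_w$. As $z\to0$,
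$$-zM_u\longrightarrow u(x)M^0,\qquad\text{where } M^0\phi=\mu(x)\phi(x)\nabla_w\mathbf 1_x.$$
The operator $M^0$ on $I$ has rank one and nonzero trace $\mu(x)(\nabla_w\mathbf 1_x)(x)$. So for small $z$ the operator $M_1$ has a simple eigenvalue $c\neq0$ whose eigenline tends to $\im M^0$. All the $M_u$ preserve this line. They act on it by $c\,u(p_z)$ for a point $p_z\in\mathbb A^n$, and $p_z\to x$. Since $M_\ell=0$ by (2), we have $w(p_z)=z$. Thus $p_z\in\mathfrak S\setminus\{x\}$, and $x\in\Gamma$.
\end{proof}

The second statement will provide $\mu$. It is the linear form of Pl\"unnecke's inequality, due to Lecouvey \cite{lec}. We include the proof, which is the argument of Petridis \cite{pet}.

\begin{lemma}\label{plunnecke}
Let $U,V\subset\cA$ be subspaces with $U\neq0$, $1\in V$ and $\dim VU\leq\alpha\dim U$. Then there is $0\neq u\in U$ with $\dim(uV^n)\leq\alpha^n\dim U$ for all $n$.
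\end{lemma}

\begin{proof}
Choose $0\neq W\subset U$ minimizing $\alpha_0=\dim VW/\dim W$, so that $\alpha_0\leq\alpha$. We show by induction that $\dim VWA\leq\alpha_0\dim WA$ for every subspace $A$ spanned by invertible elements. Write $A=A'+\CC a$ with $a$ invertible, and put $W'=\{w\in W: aw\in WA'\}$. Then $\dim WA=\dim WA'+\dim W-\dim W'$. Since $aVW'\subset VWA'$,
$$\dim VWA\leq\dim VWA'+\dim VW-\dim VW'\leq\alpha_0\dim WA.$$
Each $V^{n}$ contains $1$, so it is spanned by invertible elements. Hence $\dim V^nW\leq\alpha^n\dim W$, and any $0\neq u\in W$ will do.
\end{proof}

\emph{For the rest of the paper $C\subset\PP^r$ has degree $d\leq g^{1-\eps}$, and one of $\gamma^1_C,\dots,\gamma^k_C$ is not surjective. The constants in $O(\cdot)$ depend only on $k$ and $\eps$, and $g$ is large in terms of $k$ and $\eps$.} We first choose a better embedding.

\begin{lemma}\label{doubling}
There are an integer $\Lambda=O(1)$ and a very ample line bundle $G$ of degree $e$, with $d\leq e\leq g^{1-2\eps/3}$, such that every line bundle of degree at most $(k+3)e$ has at most $\Lambda h^0(G)$ independent sections.
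\end{lemma}

\begin{proof}
Put $a=2(k+3)$ and $n=\lfloor\eps\log g/(3\log a)\rfloor$. Let $\rho_i$ be the largest value of $h^0$ on line bundles of degree at most $a^id$. As $1\leq\rho_0\leq\rho_n\leq g$, some $i<n$ has $\rho_{i+1}\leq g^{1/n}\rho_i\leq a^{4/\eps}\rho_i$. Choose a base point free $G_0$ of degree at most $a^id$ with $h^0(G_0)=\rho_i$, and take $G=G_0\otimes\cO_C(1)$.
\end{proof}

Fix $G$, $e$ and $\Lambda$, and put $\rho=h^0(G)$. Section \ref{sec3} applies with $B=G$. In particular $\rho\leq2e^2/g$, so both $\rho/e$ and $e/g$ tend to zero as $g\to\infty$.

\begin{proposition}\label{surface}
The curve $C\subset\PP^{\rho-1}$, embedded by $|G|$, lies on an integral surface of degree at most $6\Lambda\rho$.
\end{proposition}

\begin{proof}
We may assume $\rho\geq4$. Put $m=150\Lambda$. Theorem \ref{effective} and Lemma \ref{ribbon} give a divisor $F$ of degree at most $ke$, a ribbon $Z\to\PP^{\rho-1}$ and a line bundle $\cL$ on $Z$.

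Let $\Pi$ be a general hyperplane and $\Sigma=C\cap\Pi$. Choose an affine chart of $\Pi$ containing $\Sigma$, and let $U\subset\cA=\CC^\Sigma$ be as in Proposition \ref{spectral}. The preimage $Z_\Pi$ of $\Pi$ in $Z$ is a union of $e$ double points embedded in $\Pi$. We identify its ring of functions with $\cA[\tau]$, where $\tau^2=0$. An element $u\in U$ restricts to $\tilde u=u+\tau u'$. For each $x\in\Sigma$ some $u$ has $u'(x)\neq0$.

\smallskip\noindent\textbf{Almost invariant subspaces.}
Trivialize $\cL$ on $Z_\Pi$, and $\cO(1)$ on the affine chart. Let $V_n\subset\cA[\tau]$ be the image of $H^0(Z,\cL(n))$. Then $\tilde uV_n\subset V_{n+1}$ for all $u\in U$, and in particular $V_n\subset V_{n+1}$. The function
$$\psi(n)=h^0(Z,\cL(n))-\chi(C,K-F+nG)$$
satisfies $\psi(n)-\psi(n-1)=\dim V_n-e$, so it is convex. For $|n|\leq3$, the sequence in Lemma \ref{ribbon} and Lemma \ref{doubling} give
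$$\psi(n)\leq h^0(F+nG)+h^0(F-nG)\leq2\Lambda\rho.$$
All sections of $K-F$ lift to $\cL$, so $\psi(0)\geq0$. By convexity $\psi(n)\geq-\psi(-n)\geq-2\Lambda\rho$ for $|n|\leq3$. Therefore
\begin{equation}\label{almost}
|\dim V_n-e|\leq4\Lambda\rho\qquad\text{for }|n|\leq2.
\end{equation}

\smallskip\noindent\textbf{The operators $\nabla_u$.}
The image of $V_0$ in $\cA$ is the image of $H^0(K-F)$, which has codimension at most $h^0(F+G)\leq\Lambda\rho$. So it has a complement of the form $\CC^{\Sigma_+}$, with $\Sigma_+\subset\Sigma$ and $|\Sigma_+|\leq\Lambda\rho$. By \eqref{almost}, the space $\{b\in\cA:\tau b\in V_0\}$ has dimension at most $5\Lambda\rho$. Choose $\Sigma_-\subset\Sigma$ such that this space restricts isomorphically onto $\CC^{\Sigma_-}$. Then
$$V=\{a+\tau b\in V_0:\ b|_{\Sigma_-}=0\}\oplus\CC^{\Sigma_+}$$
maps isomorphically onto $\cA$. Hence $V=\{a+\tau\mathsf Sa: a\in\cA\}$ for an operator $\mathsf S$ on $\cA$. Define
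$$\nabla_u=u'+[u,\mathsf S].$$
Conditions (1) and (3) of Proposition \ref{spectral} hold, since multiplication operators commute and $[u,\mathsf S]$ has zero diagonal. Moreover
\begin{equation}\label{nabla}
\tilde u\,(a+\tau\mathsf Sa)=(ua+\tau\mathsf S(ua))+\tau\nabla_ua.
\end{equation}

For $n=0,1,2$ put
$$V_n^+=V_n+\CC^{\Sigma_+}[\tau],\qquad V_n^-=\{a+\tau b\in V_{-n}:\ a|_{\Sigma_-}=b|_{\Sigma_-}=0\}.$$
Then $V_n^-\subset V\subset V_n^+$. Define $I_n\subset\cA$ by $\tau I_n=V_n^+\cap\tau\cA$. Let $J_n$ be the orthogonal of the image of $V_n^-$ in $\cA$, for the form $\sum_xa(x)b(x)$. By \eqref{almost},
$$\dim I_n\leq6\Lambda\rho,\qquad\dim J_n\leq14\Lambda\rho.$$
Multiplication by $\tilde u$ sends $V_n^+$ into $V_{n+1}^+$, and $V^-_{n+1}$ into $V_n^-$. Hence $UI_1\subset I_2$ and $UJ_1\subset J_2$, and \eqref{nabla} shows that
$$\im\nabla_u\subset I_1,\qquad\nabla_u(J_1^\perp)=0.$$

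\smallskip\noindent\textbf{The function $\mu$.}
Put $W=U+I_1+J_1$. We have
$$\dim WU\leq h^0(2G)+\dim I_2+\dim J_2\leq21\Lambda\rho\leq 28\Lambda\dim U.$$
By Lemma \ref{plunnecke}, $\dim(uW^{m+2})=O(\rho)$ for some $0\neq u\in U$. The points of $\Sigma$ are in linearly general position, so $u$ has at most $\rho-2$ zeros on $\Sigma$. Hence $\dim W^{m+2}=O(\rho)\leq e/2$. So there is a function $\mu$ orthogonal to $W^{m+2}$ whose support $\Sigma'$ has at least $e/2$ points. Then $\mu U^mI_1\subset J_1^\perp$, and condition (2) of Proposition \ref{spectral} holds with $I=I_1$. We obtain a curve $\Gamma\subset\Pi$ of degree at most $6\Lambda\rho$ containing $\Sigma'$. It is contained in the intersection $Q$ of all the hypersurfaces of degree $m$ through $C$.

\smallskip\noindent\textbf{The surface.}
Write $h_Y$ for the Hilbert function of $Y$. The uniform position theorem \cite[Chapter III]{harris} gives $h_{\Sigma'}(m)=\min(|\Sigma'|,h_\Sigma(m))$. Also $h_{\Sigma'}(m)\leq(m+1)\deg\Gamma<e/2$. Hence $h_\Sigma(m)\leq6\Lambda\rho(m+1)$.

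Let $t:C\to\PP^1$ be given by a general pencil of hyperplanes. The forms of degree $m$ generate a subsheaf of rank $h_\Sigma(m)$ in $t_*\cO_C\otimes\cO(m)$, and all its line bundle summands have degree at most $m$. So
\begin{equation}\label{hilb}
h_C(m)\leq6\Lambda\rho(m+1)^2.
\end{equation}
Suppose that a component of $Q$ containing $C$ has dimension at least $3$. Then there is an integral threefold $Y$ with $C\subset Y\subset Q$, and $h_Y(m)=h_C(m)$. Its general curve section spans a $\PP^{\rho-3}$, so it has Hilbert function at least $n(\rho-3)$ in degree $n$. Summing twice,
$$h_Y(m)\geq\binom{m+2}{3}(\rho-3)\geq\frac{m(m+1)^2\rho}{24}.$$
Since $m=150\Lambda$, this contradicts \eqref{hilb}.

As $\Pi$ is general, $\Sigma$ avoids the components of $Q$ that do not contain $C$. So a component of $\Gamma$ through a point of $\Sigma'$ lies in a component $S\supset C$ of $Q$, which must be a surface. This component of $\Gamma$ is the integral curve $S\cap\Pi$. Hence $\deg S\leq6\Lambda\rho$.
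\end{proof}

The degree of this surface is linear in its codimension, and this controls its numerical invariants.

\begin{proposition}\label{model}
The curve $C$ lies on a smooth projective surface $X$ with $|K_X\cdot C|=O(e)$. There is a base point free divisor $H$ on $X$ such that $H\cdot C=O(e)$ and $H-K_X$ is nef. The morphism given by $|H|$ embeds $C$, contracts a negative definite curve $E_0$, and embeds $X\setminus E_0$.
\end{proposition}

\begin{proof}
Let $S$ be the surface of Proposition \ref{surface}, and let $s=O(\rho)$ be its degree. By \eqref{cast}, its general hyperplane section has arithmetic genus $O(s)$, which is less than $e$. That section cannot have $e$ singular points, so $S$ is smooth at the general point of $C$. Let $X$ be the minimal resolution of the normalization of $S$. Then $C$ lifts isomorphically to $X$.

The pullback $H_0$ of the hyperplane class has $H_0^2=s$, $H_0\cdot C=e$ and $K_X\cdot H_0\leq O(s)$. It contracts no $(-1)$-curve, so $A=K_X+3H_0$ is nef by the cone theorem. By the Hodge index theorem the form
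$$\langle P,Q\rangle=(P\cdot H_0)(Q\cdot H_0)/s-P\cdot Q$$
is positive semidefinite. Put $y=A\cdot C\geq0$, and choose $c=O(1)$ with $A\cdot H_0\leq cs$. Then $\langle A,A\rangle\leq c^2s$. Adjunction gives $C^2\geq-y$, so $\langle C,C\rangle\leq e^2/s+y$. The Cauchy--Schwarz inequality now gives
$$y\leq ce+c\sqrt{e^2+sy}.$$
As $s\leq e$, we get $y=O(e)$, hence $|K_X\cdot C|=O(e)$.

Let $E_0$ be the union of the curves on which both $A$ and $H_0$ have degree zero. It is negative definite, and $K_X$ has degree zero on its components. The divisor $L=4(A+H_0)$ is nef with $L^2\geq16$. By Reider's theorem \cite{reider}, a base point of $|K_X+L|$ lies on an effective divisor $Q$ with $(L\cdot Q,Q^2)=(0,-1)$ or $(1,0)$. Likewise, two points, possibly infinitely near, which are not separated by $|K_X+L|$ lie on an effective $Q$ with $L\cdot Q\leq2$. In both cases $L\cdot Q=0$, so $Q$ is supported on $E_0$ and $Q^2$ is even. Hence $|K_X+L|$ is base point free and embeds $X\setminus E_0$. Take $H=K_X+L+H_0$.
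\end{proof}

\section{Higher Gaussian maps and tensors on the surface}\label{sec5}

Keep $X$, $H$ and $E_0$ as in Proposition \ref{model}. Since $C^2=2g-O(e)>0$, the curve $C$ is nef. We call an effective divisor $R$ on $X$ \emph{small} if $R\cdot C=O(e)$. A small divisor does not contain $C$. We call a rational section of a vector bundle small if its polar divisor is small.

\begin{lemma}\label{extend}
Let $0\leq n=O(1)$, and let $Y$ be an effective divisor on $C$ of degree $O(e)$. Every element of $H^0(C,nH|_C+Y)$, regarded as a rational section of $nH|_C$, extends uniquely to a small rational section of $nH$ on $X$. A single small divisor bounds the poles of all these extensions.
\end{lemma}

\begin{proof}
If $R$ is small, then $nH+R-C$ has negative degree on the nef curve $C$, so it is not effective. This gives uniqueness.

For existence, let $b:X'\to X$ be the successive blow-up of the points of $Y$, counted with multiplicity, along the strict transforms of $C$. Let $\mathcal E$ be the sum of the total transforms of the exceptional curves. The strict transform of $C$ is $C'=b^*C-\mathcal E$, and we have $\mathcal E|_{C'}=Y$ and $\mathcal E^2=-\deg Y$. The divisor
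$$Q=C'-nb^*H-\mathcal E=b^*(C-nH)-2\mathcal E$$
has $Q^2\geq2g-O(e)$ and $0<Q\cdot b^*C\leq C^2$, so it is big. Let $Q=P+N$ be its Zariski decomposition. Since $P^2\geq Q^2$, the Hodge index theorem gives $P\cdot b^*C\geq2g-O(e)$. Hence $N\cdot b^*C=O(e)$, and $b_*\lfloor N\rfloor$ is small.

On a smooth projective surface, $H^1(-\lceil P\rceil)=0$ for every nef and big $\mathbb Q$-divisor $P$ \cite[Theorem 5.1]{sakai}. Here $-\lceil P\rceil=nb^*H+\mathcal E+\lfloor N\rfloor-C'$. So every section of $nb^*H+\mathcal E+\lfloor N\rfloor$ on $C'$ lifts to $X'$, and the lemma follows.
\end{proof}

From now on let $B=H|_C$, and let $D$ be the divisor given by Proposition \ref{sat} for this $B$. Let $\cS_1$ and $\cS_2$ be the spaces of small extensions of
$$H^0(kB+D)\qquad\text{and}\qquad H^0((2k+1)B+2D).$$
Let $R_i$ be the least effective divisor bounding the poles of $\cS_i$, and put $M_1=kH+R_1$ and $M_2=(2k+1)H+R_2$. By uniqueness, $\cS_i$ contains all the regular sections of the corresponding multiple of $H$. So it defines a subsystem of $|M_i|$ without fixed components. In particular $M_i$ is nef, and $M_i\cdot C=O(e)$.

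\begin{lemma}\label{negdef}
The curve $E=E_0\cup\operatorname{Supp}R_2$ is negative definite.
\end{lemma}

\begin{proof}
For divisors on $C$ we take minima and positive parts coefficientwise.

\smallskip\noindent\textbf{The components of $R_2$.}
Let $\Gamma\not\subset E_0$ be a component of $R_2$, and put $Y=\Gamma|_C$. Every member of $\cS_2$ cuts on $C$ a divisor which is at least $R_2|_C-2D\geq Y-2D$. A general member does not contain $\Gamma$, and its intersection with $\Gamma$ contains the scheme $(Y-2D)_+$. So
\begin{equation}\label{e1}
\deg(Y-2D)_+\leq M_2\cdot\Gamma.
\end{equation}
The bundle $kB+D$ is base point free by Proposition \ref{sat}(1). So $\cS_1$ cuts on $C$ the system $|kB+D|$ plus the effective fixed divisor $\mathfrak b=R_1|_C-D$. As before, $\deg\min(Y,\mathfrak b)\leq M_1\cdot\Gamma$.

The members of $\cS_1$ containing $\Gamma$ have codimension at most $h^0(\Gamma,M_1|_\Gamma)\leq M_1\cdot\Gamma+1$. They restrict to sections of $kB+D$ vanishing on $Y'=\min(D,(Y-\mathfrak b)_+)$. Proposition \ref{sat}(1) then gives $\deg Y'\leq3(M_1\cdot\Gamma+1)$. Since $\min(Y,D)\leq Y'+\min(Y,\mathfrak b)$, we get
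\begin{equation}\label{e2}
\deg\min(Y,2D)\leq2\deg\min(Y,D)\leq8M_1\cdot\Gamma+6.
\end{equation}
Add \eqref{e1} and \eqref{e2} and use $H\cdot\Gamma\geq1$. With the nef divisor $A=M_2+8M_1+6H$, this gives
\begin{equation}\label{e3}
C\cdot\Gamma\leq A\cdot\Gamma.
\end{equation}

\smallskip\noindent\textbf{The components of $E_0$.}
Let $f:X\to\PP^2$ be given by a general net in $|H|$. Its ramification divisor $\Ram_f\sim K_X+3H$ contains no component of $E$ outside $E_0$. Write $f^*(f(C))=C+C'+\Theta$, where $\Theta$ is supported on $E_0$ and $C'$ has no component in $E_0$.

We claim that $\Theta\leq\Ram_f$. Since $f$ is general, a component $\Gamma$ of $\Theta$ maps to a smooth point of $f(C)$. Take coordinates $x,y$ centred there with $f(C)=\{y=0\}$. Then
$$\ord_\Gamma f^*(dx\wedge dy)\geq\ord_\Gamma f^*x+\ord_\Gamma f^*y-1\geq\ord_\Gamma f^*y,$$
which is the claim.

\smallskip\noindent\textbf{Conclusion.}
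Suppose that $E$ is not negative definite. By the Perron--Frobenius theorem it supports a nonzero effective nef $\mathbb R$-divisor $Q$. Write $Q=Q_0+Q_1$, where $Q_0$ is the part supported on $E_0$. By \eqref{e3}, $C\cdot Q_1\leq A\cdot Q$. Since $(C+C'+\Theta)\cdot Q_0=0$ and $\Theta\cdot Q\geq0$,
$$C\cdot Q_0\leq-\Theta\cdot Q_0\leq\Theta\cdot Q_1\leq\Ram_f\cdot Q_1\leq4H\cdot Q.$$
Hence $C\cdot Q\leq(A+4H)\cdot Q$. On the other hand, $A+5H$ is nef of degree $O(e)$ on $C$. So $C-A-5H$ has positive square and positive degree on $C$, and it is big. Thus $C\cdot Q\geq(A+5H)\cdot Q$. It follows that $H\cdot Q=0$, so $Q$ is supported on $E_0$. This is impossible, because $E_0$ is negative definite.
\end{proof}

\begin{proposition}\label{tensor}
For $1\leq j\leq k$ there is an injective linear map
$$\Ann^j(D)\longrightarrow H^0(X\setminus E,\ S^{j-1}T_X\otimes K_X^{-1}).$$
\end{proposition}

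\begin{proof}
Let $\xi\in\Ann^j(D)$. By \eqref{lower} and Proposition \ref{sat}(2), every product of $j$ Wronskians of sections of $B$ kills $\xi$. Let $f:X\to\PP^2$ be given by a general net in $|H|$, so that $f|_C$ is an immersion and $C\not\subset\Ram_f$. By Lemma \ref{wronski} and \eqref{ranktwo}, $\xi$ is the coboundary of a unique section
$$\sigma_f\in H^0\bigl(C,\ f^*(S^{j-1}T_{\PP^2}\otimes K_{\PP^2}^{-1})(2D)\bigr).$$

\smallskip\noindent\textbf{Extension to $X$.}
By \eqref{koszul}, $\sigma_f$ is a vector of sections of $(2j+1)B+2D$ satisfying equations whose coefficients are linear forms. Extend these sections by Lemma \ref{extend}. By uniqueness, the extensions satisfy the same equations. Their products with any section of $2(k-j)H$ lie in $\cS_2$, so their poles are bounded by $R_2$. Through $df$ they define a small rational section $\tilde\sigma_f$ of $S^{j-1}T_X\otimes K_X^{-1}$, regular outside $R_2\cup\Ram_f$. The map $\xi\mapsto\tilde\sigma_f$ is linear and injective.

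\smallskip\noindent\textbf{Independence of the net.}
Let $f'$ be given by another general net, and put
$$\cN=2D+j(\Ram_f+\Ram_{f'})|_C-K.$$
We have $f^*T_{\PP^2}\subset T_X(\Ram_f)$, and similarly for $f'$. So both $\sigma_f$ and $\sigma_{f'}$ give sections of $(S^jT_X|_C/T_C^j)\otimes\cN$. They have the same coboundary, namely the image of $\xi$ in $H^1(\cN-jK)$. The bundle $S^jT_X|_C\otimes\cN$ has no sections, since it embeds in a sum of copies of $2jB+\cN$, of degree $O(e)-2g$. Hence $\tilde\sigma_f$ and $\tilde\sigma_{f'}$ agree along $C$. As $S^{j-1}T_X\otimes K_X^{-1}$ embeds in a sum of copies of $(2j+1)H$, uniqueness in Lemma \ref{extend} gives $\tilde\sigma_f=\tilde\sigma_{f'}$.

Any given point of $X\setminus E_0$ lies outside $\Ram_{f'}$ for general $f'$. So $\tilde\sigma_f$ is regular on $X\setminus E$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
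Let $C\subset\PP^r$ be a smooth curve of genus $g\geq g_0(k,\eps)$ and degree at most $g^{1-\eps}$, for which one of $\gamma^1_C,\dots,\gamma^k_C$ is not surjective. Then the surface $X$ of Proposition \ref{model} and the curve $E$ of Lemma \ref{negdef} have properties (1), (2) and (3) of Theorem \ref{thmA}.
\end{theorem}

\begin{proof}
The estimate for $C^2$ follows from Proposition \ref{model}, since $e\leq g^{1-2\eps/3}$. Property (2) follows from Propositions \ref{sat}(3) and \ref{tensor}.

\smallskip\noindent\textbf{The Kodaira dimension.}
Suppose $\kappa(X)\geq1$. By (2) there is a nonzero map $\cO_X(K_X-nE)\to S^{j-1}T_X$ for some $j$ and $n$. Miyaoka's theorem \cite{miyaoka} says that, as $X$ is not uniruled, $\Omega^1_X$ is nef on a general member of a high multiple of any ample divisor $A$. Hence $(K_X-nE)\cdot A\leq0$ for all ample $A$, and so for all nef $A$.

Fix an ample $A$. Since $E$ is negative definite, there is an effective $\mathbb Q$-divisor $E'$ supported on $E$ such that $P=A+E'$ has degree zero on every component of $E$. Then $P$ is nef, so $K_X\cdot P\leq0$. But some pluricanonical system has a nonzero moving part $M$, and $M\cdot P\geq M\cdot A>0$. This is a contradiction.

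\smallskip\noindent\textbf{The map to $\PP^r$.}
The affine coordinates of $C\subset\PP^r$ have poles on a divisor of degree $d\leq e$. By Lemma \ref{extend} with $n=0$, they extend to rational functions on $X$ with poles bounded by a small divisor $R$. This defines $X\dashrightarrow\PP^r$. A polynomial of degree $m\leq g^{\eps/2}$ vanishing on $C$ pulls back to a section of $mR-C$. That section is zero, because $m\,R\cdot C<C^2$.

If the image of $X$ were a curve, we would get a rational retraction $X\dashrightarrow C$, which is a morphism since $g>0$. Then $N_{C/X}$, of degree $2g-O(e)$, would be a direct summand of $T_X|_C$. This is impossible, because $T_X|_C$ embeds in a sum of copies of $2B$.
\end{proof}

\begin{corollary}\label{ambient}
Let $Y\subset\PP^r$ be a projective variety containing no surface of Kodaira dimension $\leq0$. Then $\gamma^1_C,\dots,\gamma^k_C$ are surjective for every smooth curve $C\subset Y$ of genus $g\geq g_0(k,\eps,Y)$ and degree at most $g^{1-\eps}$.
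\end{corollary}

\begin{proof}
For large $g$, the variety $Y$ is cut out by hypersurfaces of degree at most $g^{\eps/2}$. If one of the maps were not surjective, Theorem \ref{main} would give a surface in $Y$ dominated by $X$. Its Kodaira dimension would be at most $\kappa(X)\leq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abl} E. Arbarello, A. Bruno, M. Lelli-Chiesa, \emph{Embedded multiple curves and the integrability of ribbons}, arXiv:2612.27055.

\bibitem{abs} E. Arbarello, A. Bruno, E. Sernesi, \emph{On hyperplane sections of K3 surfaces}, Algebr. Geom. 4 (2017).

\bibitem{bel} A. Bertram, L. Ein, R. Lazarsfeld, \emph{Surjectivity of Gaussian maps for line bundles of large degree on curves}, Lecture Notes in Math. 1479, Springer, 1991.

\bibitem{ccm} A. Calabri, C. Ciliberto, R. Miranda, \emph{The rank of the second Gaussian map for general curves}, Michigan Math. J. 60 (2011).

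\bibitem{cds} C. Ciliberto, T. Dedieu, E. Sernesi, \emph{Wahl maps and extensions of canonical curves and K3 surfaces}, J. Reine Angew. Math. 761 (2020).

\bibitem{chm} C. Ciliberto, J. Harris, R. Miranda, \emph{On the surjectivity of the Wahl map}, Duke Math. J. 57 (1988).

\bibitem{cfp} E. Colombo, P. Frediani, G. Pareschi, \emph{Hyperplane sections of abelian surfaces}, J. Algebraic Geom. 21 (2012).

\bibitem{ffl} D. Faro, P. Frediani, A. Lacopo, \emph{Higher Gaussian maps for special classes of curves}, arXiv:2411.12382.

\bibitem{gl} M. Green, R. Lazarsfeld, \emph{On the projective normality of complete linear series on an algebraic curve}, Invent. Math. 83 (1986).

\bibitem{harris} J. Harris, with the collaboration of D. Eisenbud, \emph{Curves in projective space}, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem{lec} C. Lecouvey, \emph{Pl\"unnecke and Kneser type theorems for dimension estimates}, Combinatorica 34 (2014).

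\bibitem{miyaoka} Y. Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, Proc. Sympos. Pure Math. 46, Part 1, Amer. Math. Soc., 1987.

\bibitem{pet} G. Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica 32 (2012).

\bibitem{reider} I. Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988).

\bibitem{ro} \'A. D. R\'ios Ortiz, \emph{Higher Gaussian maps on K3 surfaces}, arXiv:2112.09101.

\bibitem{sakai} F. Sakai, \emph{Weil divisors on normal surfaces}, Duke Math. J. 51 (1984).

\bibitem{vin} V. Vinnikov, \emph{Commuting operators and function theory on a Riemann surface}, in Holomorphic Spaces, MSRI Publ. 33, 1998.

\bibitem{voi} C. Voisin, \emph{Sur l'application de Wahl des courbes satisfaisant la condition de Brill--Noether--Petri}, Acta Math. 168 (1992).

\bibitem{wahl1} J. Wahl, \emph{The Jacobian algebra of a graded Gorenstein singularity}, Duke Math. J. 55 (1987).

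\bibitem{wahl2} J. Wahl, \emph{On cohomology of the square of an ideal sheaf}, J. Algebraic Geom. 6 (1997).

\end{thebibliography}

\end{document}
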